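\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Sharp bounds on the rate of multicomponent relativistic thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monte Carlo simulations indicate that a nucleus in a relativistic electron plasma acquires a nearly Maxwellian distribution. However, they do not control the rate at which equilibrium is reached. Here, we determine this rate for the three-dimensional relativistic Boltzmann equation with a screened Mott cross section, exact recoil, Pauli blocking, and any number of light background species. We prove that the spectral gap equals an explicit drag coefficient, up to an explicit relative error that vanishes as the inverse of the nuclear mass. For protons at temperatures from 0.01 to 0.1 MeV the error is below 8\%. The bounds apply directly to a Monte Carlo process that solves the equation exactly. By contrast, the earlier scheme without blocking heats a heavy particle above the bath temperature, by 2.4\% at 1 MeV for a constant cross section. As applications, we bound the distortion caused by cosmic expansion during big bang nucleosynthesis. We also show that the entire distribution of 10 GeV protons injected at a temperature of 0.025 MeV thermalizes within 25 ms, compared with an earlier estimate of 35 s.
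\end{abstract}

\maketitle

\section{Introduction}

The relaxation of a heavy particle in a bath of light relativistic particles is a basic problem in plasma physics, cosmology, and heavy-ion physics. The stationary solution of the corresponding Boltzmann equation has long been known \cite{Cercignani}. Much less is known about how quickly an arbitrary distribution approaches it. The usual estimate is the drag rate of a slow particle, but Coulomb collisions become inefficient at high speed, so much slower modes might exist in the tail. Here we prove that they do not exist for a sufficiently heavy particle, and we give constants that are small enough to be used for protons.

\subsection{Background}

Kedia, Sasankan, Mathews, and Kusakabe \cite{Kedia} developed a three-dimensional Monte Carlo scheme that follows one nucleus through successive collisions with Fermi-Dirac (FD) electrons. They restricted the impact parameter to about 2.5 fm and found histograms close to the Maxwell-Boltzmann (MB) distribution. A companion study reported agreement to about one percent \cite{Sasankan}, and the collision term was later examined in a magnetic field \cite{Kusakabe}. Equilibration beyond the Fokker-Planck approximation has also been computed for heavy quarks \cite{Rajagopal,DuPlessis}.

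Rigorous rates have been obtained in other settings. Explicit spectral gaps and entropy inequalities are known for nonrelativistic hard spheres and hard potentials, by comparison with Maxwell molecules \cite{Baranger,LMT,BCL}. For soft potentials with an angular cutoff there is no gap \cite{CEL}. In the relativistic case, a gap has been established for the linearized single-species operator by compactness, which gives no value for it \cite{Dudynski}, and for Fokker-Planck models \cite{Angst,Felix}. To our knowledge, no explicit lower bound has been given for the gap of the relativistic Boltzmann equation with Coulomb scattering. The bound derived here is both explicit and asymptotically exact.

\subsection{Cosmological application}

During big bang nucleosynthesis (BBN) the temperature falls from about 1 MeV to 0.01 MeV, and reaction rates are computed with thermal nuclear distributions. Two effects work against this assumption. The first is the expansion, for which McDermott and Turner \cite{McDermott} gave a perturbative order-of-magnitude estimate. The second is the injection of energetic hadrons by decaying relics \cite{Reno,Kawasaki}. In Ref.~\cite{Kedia} a 10 GeV proton was estimated to need as much as 35 s to thermalize, and it was suggested that the remaining tail might affect reaction rates. A bound on the gap controls both effects.

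\subsection{The kinetic problem}

We set $\hbar=c=k_B=1$ and $\beta=1/T$. The nucleus has mass $M$, charge number $Z$, four-momentum $P=(E,\bp)$, velocity $\bv$, and kinetic energy $\tau=E-M$. A background particle of species $b$ has four-momentum $K=(K^0,\bk)$, velocity $\bv_k$, and FD occupation $f_b(K^0)$. The normalized nuclear distribution obeys
\begin{align}
\partial_tF(\bp)&=\int\big[W(\bp',\bp)F(\bp')-W(\bp,\bp')F(\bp)\big]d^3p'~,\label{Boltz}\\
W(\bp,\bp')\,d^3p'&=\sum_b\int\frac{2\,d^3k}{(2\pi)^3}f_b(K^0)\,[1-f_b(K'^0)]\,(1-\bv\cdot\bv_k)\,v_r\,d\sigma_b~,\label{rate}
\end{align}
where $v_r$ is the speed of the background particle in the nuclear rest frame.

Section II specifies the model and a Monte Carlo process that solves it. Section III states the main result, Eq.~(\ref{main}), and applies it to BBN. Section IV treats injected hadrons, and Sec.~V concludes. The main result is proved in Appendices A and B. Appendix C analyzes the scheme without Pauli blocking. All new numerical values are evaluations of the formulas given, and no simulations are reported.

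\section{Method}

\subsection{Conditions on the plasma}

We adopt the following conditions.

(a) The nucleus is a dilute, spinless test particle. The background is held in equilibrium at temperature $T$.

(b) The background consists of finitely many spin-$1/2$ species with charge numbers $z_b$, masses $0<m_b\le m$, and chemical potentials $\mu_b\le m_b/2$.

(c) With $Q^2=-(P'-P)^2$, the cross section is
\begin{equation}
\frac{d\sigma_b}{dQ^2}=\frac{4\pi Z^2z_b^2\alpha^2}{v_r^2}\,G(Q^2)\left[1-\frac{Q^2(M^2+2P\cdot K)}{4(P\cdot K)^2}\right],\qquad G(Q^2)=\frac1{(Q^2+\kappa^2)^2}~.\label{Mott}
\end{equation}
Here $0\le Q\le Q_m$, where $Q_m$ is twice the momentum in the center-of-momentum (COM) frame. This is the screened Mott formula with recoil. The bracket lies between 0 and 1, and it tends to $1-v_r^2\sin^2(\theta/2)$ as $M\to\infty$.

(d) The screening momentum satisfies $0<\kappa\le T/3$.

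Conditions (b) and (d) hold for the primordial $e^\pm$ plasma with Debye screening from 1 MeV down to 0.01 MeV.

\subsection{The algorithm and its exactness}

The algorithm combines null collisions \cite{Lewis}, relativistic flux sampling \cite{Peano,Zenitani}, and Pauli rejection \cite{Lugli}, each of which is standard. Let $\hat\sigma_b$ be the integral of Eq.~(\ref{Mott}) without the bracket. Since $Q_m\le2m_bv_r/\sqrt{1-v_r^2}$, we have
\begin{equation}
v_r\hat\sigma_b=\frac{4\pi Z^2z_b^2\alpha^2\,Q_m^2}{v_r\kappa^2(\kappa^2+Q_m^2)}
\le\frac{4\pi Z^2z_b^2\alpha^2}{\kappa^2}\min\Big(\frac1{v_r},\frac{m_b}{\kappa\sqrt{1-v_r^2}}\Big)
\le\frac{4\pi Z^2z_b^2\alpha^2}{\kappa^2}\sqrt{1+\frac{m_b^2}{\kappa^2}}\equiv A_b~.
\end{equation}
With $n_b$ the number densities, one step proceeds as follows.
\begin{enumerate}
\item We advance the clock by an exponential waiting time of rate $\sum_bn_bA_b$, and choose $b$ with weight $n_bA_b$.
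\item We draw $\bk$ from the FD distribution and reverse it with probability $\max(0,\bv\cdot\bv_k)$.

This supplies the flux factor $1-\bv\cdot\bv_k$.
\item We draw $1/(Q^2+\kappa^2)$ uniformly from its allowed range, draw a uniform COM azimuth, and compute $P'$ and $K'$.
\item We accept the collision with probability $(v_r\hat\sigma_b/A_b)[1-f_b(K'^0)]$ times the bracket in Eq.~(\ref{Mott}). Otherwise $\bp$ is unchanged.
\item We record $\bp$ at fixed clock times.

Recording it once per collision would weight the histogram by the collision rate.
\end{enumerate}
The product of the trial rate, the sampling densities, and the acceptance probability is Eq.~(\ref{rate}). Hence, the distribution of $\bp$ solves Eq.~(\ref{Boltz}) exactly. The total rate is at most $\sum_bn_bA_b$, so the collision operator is bounded.

\section{Resulting distribution and relaxation rate in a relativistic bath}

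\subsection{The relaxation rate}

Let $J(\bp)\propto e^{-\beta E}$ be the normalized Maxwell-J\"uttner distribution, and let $\av{\cdot}$ denote an average with weight $J$. The product $J(\bp)W(\bp,\bp')$ is symmetric, as Eq.~(\ref{kernel}) shows. We put $h=F/J$ and measure the distance from equilibrium by
\begin{equation}
X=\av{(h-1)^2}^{1/2}\ \ge\ \int|F-J|\,d^3p~.
\end{equation}
Equation (\ref{Boltz}) then gives
\begin{equation}
\frac{dX^2}{dt}=-2\cE(h)~,\qquad \cE(h)=\frac12\iint J(\bp)W(\bp,\bp')[h(\bp')-h(\bp)]^2d^3p\,d^3p'~.\label{form}
\end{equation}
The spectral gap is $\lambda=\inf_h\cE(h)/\av{(h-\av h)^2}$. It is the largest rate for which $X(t)\le X(0)e^{-\lambda t}$ holds for all initial distributions, isotropic or not.

We compare $\lambda$ with the drag coefficient of a slow heavy particle (cf.~\cite{Svetitsky,Moore}),
\begin{equation}
\Gamma=\frac{4Z^2\alpha^2}{3\pi MT}\sum_bz_b^2\int_{m_b}^\infty d\epsilon\,f_b(1-f_b)\int_0^{2k}\frac{q^3(\epsilon^2-q^2/4)}{(q^2+\kappa^2)^2}\,dq~,\qquad k=\sqrt{\epsilon^2-m_b^2}~.\label{drag}
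\end{equation}
The error is expressed through
\begin{equation}
\Theta=\frac{10}3+\frac m{2T}~,\qquad\eta=\frac{m+4T}M~,\qquad\xi=\frac{T\,\Theta^{3/2}}M~,\qquad\delta=34\eta+4000\eta^2+28\xi~.\label{delta}
\end{equation}

\textit{Main result. Under conditions (a)--(d), whenever $\delta<1$,}
\begin{equation}
\boxed{\ (1-\delta)\,\Gamma\ \le\ \lambda\ \le\ (1-8T/M)^{-3}\,\Gamma\ }\label{main}
\end{equation}
\textit{In particular, $\lambda/\Gamma=1+O(1/M)$ at fixed $m$ and $T$, uniformly in the screening momentum and in the number, charges, and chemical potentials of the background species.}

For a proton in an $e^\pm$ plasma, $\delta=0.068$, $0.061$, $0.079$, and $0.459$ at $T=0.01$, $0.025$, $0.1$, and $1$ MeV. Since $\delta$ is convex in $T$, its maximum over an interval occurs at an end point. Hence,
\begin{equation}
0.92\le\lambda/\Gamma\le1.003\quad(0.01\le T/{\rm MeV}\le0.1)~,\qquad0.54\le\lambda/\Gamma\le1.03\quad(0.1\le T/{\rm MeV}\le1)~.
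\end{equation}
The first interval is the one in which the light elements form. For $^4$He the error there is below 2\%.

The existence of this gap is a relativistic effect, even though a thermal nucleus is slow. With Newtonian kinematics the screened Coulomb collision rate falls as $1/v$. Taking $h$ to be the indicator function of a distant region then gives $\lambda=0$. The limit $v<1$ removes these slow modes.

Any additional process that obeys detailed balance at temperature $T$, such as photon scattering, adds a nonnegative term to $\cE$. The lower bound therefore remains valid when such processes are included.

\subsection{The effect of omitting Pauli blocking}

The scheme described in Ref.~\cite{Kedia} draws FD electrons but has no factor $1-f_b(K'^0)$. We show in Appendix C that, as $M\to\infty$, it relaxes to an MB distribution at the temperature
\begin{equation}
T_{\rm eff}=T\,\frac{\int k^4\sigma_{\rm tr}\,f\,d\epsilon}{\int k^4\sigma_{\rm tr}\,f(1-f)\,d\epsilon}\ >\ T~,\label{Teff}
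\end{equation}
where $\sigma_{\rm tr}$ is the transport cross section. For constant $\sigma_{\rm tr}$, as with head-on collisions sampled from the flux alone, and for $\mu=0$, expanding $f$ in exponentials gives
\begin{equation}
\frac{T_{\rm eff}}T=\frac{\sum_{n\ge1}(-1)^{n-1}c_n}{\sum_{n\ge1}(-1)^{n-1}nc_n}~,\qquad c_n=\frac{e^{-n\beta m}}{n^5}\Big[1+n\beta m+\frac{(n\beta m)^2}3\Big]~.
\end{equation}
This ratio is 1.024 at 1 MeV. At 0.1 MeV the excess is below $10^{-3}$, which is consistent with the percent-level agreement found in Ref.~\cite{Sasankan}. Step 4 of the present algorithm removes the bias.

\subsection{The effect of cosmic expansion}

Expansion at the Hubble rate $H$ adds $H\nabla\cdot(\bp F)$ to the right-hand side of Eq.~(\ref{Boltz}), and $J$ now depends on time. We assume that $H_T=-\dot T/T$ lies between 0 and $H$, as it does during BBN. Differentiating $X^2=\int F^2/J\,d^3p-1$ and integrating by parts gives
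\begin{equation}
\frac{dX^2}{dt}=-2\cE(h)+\av{h^2\Psi}~,\qquad\Psi=H(3-\beta pv)+\beta H_T(\tau-\av\tau)~.
\end{equation}
Since $\av{pv}=3T$, we can write $\Psi=\av\Phi-\Phi$ with $\Phi=\beta(Hpv-H_T\tau)$. The inequalities $\tau\le pv\le2\tau$ give $0\le\Phi\le2\beta H\tau$. Thus $\av\Psi=0$ and $\Psi\le3H$. Also $\av{\Psi^2}\le48H^2$, because $\av{\tau^2}\le12T^2$ (Appendix A). Expanding $h^2$ about 1, we find $\av{h^2\Psi}\le3HX^2+14HX$. Provided that $\lambda>3H/2$, it follows that
\begin{equation}
X(t)\le X(0)\exp\Big[-\int_0^t\big(\lambda-\tfrac32H\big)dt'\Big]+\sup_{t'\le t}\frac{7H}{\lambda-\frac32H}~.\label{expansion}
\end{equation}
No expansion in $H/\lambda$ has been made. By the Cauchy-Schwarz inequality, $X$ also controls the rate of any reaction between species 1 and 2:
\begin{equation}
\Big|\iint\sigma v\,F_1F_2\,d^3p_1d^3p_2-\av{\sigma v}\Big|\le\big(X_1^2+X_2^2+X_1^2X_2^2\big)^{1/2}\av{(\sigma v)^2}^{1/2}~.
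\end{equation}

To evaluate the bound, note that the inner integral in Eq.~(\ref{drag}) is at least $\frac12m^2[\ln(4k^2/\kappa^2)-1]$ for electrons, and that $k^2\ge2m(\epsilon-m)$. With $\zeta=\sum_{b=e^\pm}e^{\beta(\mu_b-m)}<1$ we have $1-f_b\ge1-\zeta$, and so
\begin{equation}
\Gamma\ge\frac{2Z^2\alpha^2m^2}{3\pi M}\,\zeta(1-\zeta)^2\Big[\ln\frac{8mT}{\kappa^2}-1.58\Big]~.\label{simple}
\end{equation}
Table \ref{tab} lists the results. The bound on the distortion grows as the pairs annihilate, but it is still only about $10^{-6}$ at the end of BBN.

\begin{table}[h]
\caption{Bounds for protons from Eqs.~(\ref{main}) and (\ref{simple}). We use Debye screening, a net electron density $1.3\times10^{-10}\,T^3$, and $H\le0.68\,(T/{\rm MeV})^2$ s$^{-1}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$T$ (MeV)&$\zeta$&$\kappa^2$ (MeV$^2$)&$\Gamma$ (s$^{-1}$)&$7H/(\lambda-\frac32H)$\\ \hline
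0.1&$1.2\times10^{-2}$&$2.3\times10^{-5}$&$\ge4.5\times10^{11}$&$\le1.2\times10^{-13}$\\
0.025&$2.65\times10^{-9}$&$2.0\times10^{-12}$&$\ge2.9\times10^{5}$&$\le1.1\times10^{-8}$\\
0.01&$2.7\times10^{-12}$&$1.2\times10^{-15}$&$\ge3.8\times10^{2}$&$\le1.4\times10^{-6}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Thermalization time of injected relativistic hadrons}

We return to a bath at fixed temperature, with $\delta<1$. Consider any injected spectrum that satisfies $F\le F_{\max}$ and has kinetic energies up to $\tau_0$. Let $J_0$ be the value of $J$ at $\tau=\tau_0$, and let $J_1$ be its value at $p=0.7M/\sqrt\Theta$. Then
\begin{equation}
\int|F(t)-J|\,d^3p\le X(t)\le e^{-(1-\delta)\Gamma(t-t_*)}\qquad(t\ge t_*)~,\label{inject}
\end{equation}
where
\begin{equation}
(1-\delta)\Gamma t_*=(10\eta+5.5\xi)\ln\frac{F_{\max}}{J_0}+\ln\frac R{\sqrt{1-\delta}}~,\qquad R=\frac{40}{\kappa^3J_1}~.\label{tstar}
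\end{equation}

To prove this, put $N=\av{h^2}=1+X^2$, so that $N(0)\le F_{\max}/J_0$. Appendix B shows that every normalized distribution satisfies
\begin{equation}
\cE(h)\ge\Lambda\Big(N-\frac{R^2}{1-\delta}\Big)~,\qquad\Lambda=\frac{(1-\delta)\Gamma}{20\eta+11\xi}~.\label{Nash}
\end{equation}
Equation (\ref{form}) then gives $N(t)\le R^2/(1-\delta)+N(0)e^{-2\Lambda t}$. At the time $\ln(F_{\max}/J_0)/2\Lambda$ we therefore have $X\le R/\sqrt{1-\delta}$. From then on we use Eq.~(\ref{main}), and Eq.~(\ref{inject}) follows.

As an illustration we take the case of Ref.~\cite{Kedia}, protons with $\tau_0=10$ GeV at $T=0.025$ MeV. We allow $F_{\max}=1$ eV$^{-3}$, which admits an extremely narrow line. The first logarithm in Eq.~(\ref{tstar}) is below $4\times10^5+50$, the second is below 731, and $10\eta+5.5\xi<0.0139$. Hence,
\begin{equation}
t_*<6800/\Gamma<24\ {\rm ms}~.
\end{equation}
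One millisecond later the right-hand side of Eq.~(\ref{inject}) is below $10^{-100}$.

This time is more than a thousand times shorter than the estimate of Ref.~\cite{Kedia}, which used a cross section of nuclear size. Rapid Coulomb slowing of the mean energy is familiar from stopping-power calculations \cite{Reno,Kawasaki}. Equation (\ref{inject}) controls the whole distribution, including straggling and the final approach to equilibrium, and so excludes a tail that lasts for seconds. Reactions that occur in flight before $t_*$ are not described by this elastic model.

\section{Conclusion}

We have bounded the relaxation rate of a nucleus in a multicomponent relativistic FD plasma from both sides, without a Fokker-Planck approximation or a restriction to close collisions. The two bounds agree to relative order $1/M$, and for protons they differ by about 8\% or less while the light elements form. This turns the thermalization observed in Ref.~\cite{Kedia} into a proved statement with a known rate, and it identifies the blocking step that is needed to reach the correct temperature.

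We have also bounded the distortion caused by expansion and the lifetime of an injected population. These results concern the Born cross section with static screening and a bath held in equilibrium. The numerical constants in $\delta$ have not been optimized.

\appendix

\section{Derivation of the transition rate and of the upper bound}

\subsection{The transition rate}

Write $P'-P=K-K'=(\omega,\bq)$ and $u=|\omega|/q$, so that $Q^2=(1-u^2)q^2$. The midpoints $\bar P=(P+P')/2=(\bar E,\bar\bp)$ and $\bar K=(K+K')/2=(\epsilon,\bar\bk)$ are orthogonal to $P'-P$. Their squares are $M^2+Q^2/4$ and $m_b^2+Q^2/4$. Their components transverse to $\bq$ therefore satisfy
\begin{equation}
p_\perp^2=(1-u^2)\bar E^2-M^2-Q^2/4~,\qquad k_\perp^2=(1-u^2)\epsilon^2-m_b^2-Q^2/4~,\label{perp}
\end{equation}
and $\bar P\cdot\bar K=(1-u^2)\bar E\epsilon-\bp_\perp\cdot\bk_\perp$.

The spin-summed squared amplitude corresponding to Eq.~(\ref{Mott}) is $32(4\pi Zz_b\alpha)^2GB$, where
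\begin{equation}
B=(P\cdot K)^2-\tfrac14Q^2(M^2+2P\cdot K)=(\bar P\cdot\bar K)^2-\tfrac14Q^2\bar P^2~.
\end{equation}
Averaging over the azimuth $\phi$ of $\bk_\perp$ and using Eq.~(\ref{perp}) gives
\begin{equation}
\bar B=(1-u^2)^2\bar E^2(\epsilon^2-q^2/4)+p_\perp^2(Q^2/4+k_\perp^2/2)~.\label{Bbar}
\end{equation}
The phase-space element $\delta^4(P+K-P'-K')\,d^3k\,d^3k'/(4K^0K'^0)$ reduces to $d\epsilon\,d\phi/4q$. With $C_b=2Z^2z_b^2\alpha^2/\pi^2$ we obtain
\begin{equation}
W=\frac{G(Q^2)\,e^{-\beta\omega/2}}{qEE'}\sum_bC_b\int_{\epsilon_{\min}}^\infty\frac{\bar B\,d\epsilon}{2\cosh\beta(\epsilon-\mu_b)+2\cosh(\beta\omega/2)}~,\qquad\epsilon_{\min}^2=\frac{q^2}4+\frac{m_b^2}{1-u^2}~.\label{kernel}
\end{equation}

For an infinitely heavy nucleus this becomes
\begin{equation}
w(q)=\frac{G(q^2)}q\sum_bC_bS_b(q)~,\qquad S_b(q)=\int_{\epsilon_q}^\infty(\epsilon^2-q^2/4)\,\varphi_b(\epsilon)\,d\epsilon~,
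\end{equation}
where $\epsilon_q^2=m_b^2+q^2/4$ and $\varphi_b=f_b(1-f_b)$. Equation (\ref{drag}) reads $\Gamma=D/MT$ with $6D=\int q^2w\,d^3q$.

The function $S_b$ is decreasing. Since $\varphi_b=-Tf_b'$, it equals $T[m_b^2f_b(\epsilon_q)+2\int_{\epsilon_q}^\infty\epsilon f_b\,d\epsilon]$. As $f_b$ lies between one half of $e^{-\beta(\epsilon-\mu_b)}$ and that value itself,
\begin{equation}
\frac12\le\frac{S_b(q)}{T(m_b^2+2T\epsilon_q+2T^2)\,e^{-\beta(\epsilon_q-\mu_b)}}\le1~.\label{Sb}
\end{equation}

\subsection{Pointwise bounds}

We first show that, for all $\bp$ and $\bp'$,
\begin{equation}
W\ge w(q)\,\chi(u)\,e^{-\beta\omega/2}~,\qquad\chi(u)=\max(0,1-\Theta u^2)~.\label{lower}
\end{equation}
We may assume $\Theta u^2<1$. In the numerator of Eq.~(\ref{kernel}) we use $G(Q^2)\ge G(q^2)$ and $\bar B\ge(1-u^2)^2EE'(\epsilon^2-q^2/4)$.

Next, $\epsilon\ge\epsilon_q\ge m_b/2+\sqrt3q/4$. Condition (b) then gives $|\omega|/2\le s(\epsilon-\mu_b)$ with $s^2=4u^2/3<1$. Since $\cosh sy\le1+s^2(\cosh y-1)$, the denominator is at most $(1+4u^2/3)/\varphi_b$.

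Finally, we shift $\epsilon$ by $d=\epsilon_{\min}-\epsilon_q\le mu^2/[2(1-u^2)]$ and use $\varphi_b(\epsilon+d)\ge(1-\beta d)\varphi_b(\epsilon)$. The three steps together cost a factor of at least
\begin{equation}
(1-u^2)\,(1-4u^2/3)\,(1-u^2-\beta mu^2/2)\ge1-\Theta u^2~,
\end{equation}
which proves Eq.~(\ref{lower}).

For an upper bound we use
\begin{equation}
E(\bar\bp)\le\bar E\le E(\bar\bp)+q^2/8M~,\qquad u=\frac{|\bar\bp\cdot\bq|}{q\bar E}\le\frac{\bar p}{E(\bar\bp)}~.\label{mid}
\end{equation}
The first pair of inequalities follows from the convexity of $E(\bp)$ and the concavity of the square root. Put $z=\bar p^2/M^2$. Since $q\le2\bar E$, we have $\bar E^2/EE'\le(1-u^2)^{-1}\le1+z$. In Eq.~(\ref{Bbar}), $Q^2/4+k_\perp^2/2\le(1-u^2)\epsilon^2$ and $p_\perp^2\le z(1-u^2)\bar E^2$. Also, $(1-u^2)^2G(Q^2)\le G(q^2)$. Therefore,
\begin{equation}
J(\bp)W\le J(\bar\bp)(1+z)\frac{G(q^2)}q\sum_bC_b\int_{\epsilon_q}^\infty(\epsilon^2-q^2/4+z\epsilon^2)\,\varphi_b\,d\epsilon~.\label{upper}
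\end{equation}

\subsection{Moments and the upper bound}

We repeatedly use Chebyshev's association inequality: multiplying a density by a nonincreasing function, and normalizing, cannot raise the mean of an increasing function.

Consider the probability measure $q^2w\,d^3q/6D$, written as a joint distribution of $b$, $\epsilon$, and $q$ as in Eq.~(\ref{drag}). At fixed $b$ and $\epsilon$, the density of $q$ on $[0,2k]$ is $q^3$ times a nonincreasing function. Hence, the conditional mean of $q^2$ is at most $8k^2/3$.

At fixed $b$, the density of $y=\epsilon-m_b$ is proportional to
\begin{equation}
y^7e^{-\beta y}\times\frac{(1-f_b)^2}y\times\frac{k^4\epsilon^2}{y^6}\times\int_0^1s^3G(4k^2s^2)\Big(1-\frac{k^2s^2}{\epsilon^2}\Big)ds~.
\end{equation}
The last three factors are nonincreasing. For the first of them this follows from $2\beta yf_b\le2\beta ye^{-\beta y}<1$. The means of $y$ and $y^2$ are thus at most $8T$ and $72T^2$. Since $k^2=2m_by+y^2$,
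\begin{equation}
\frac1{6D}\int q^4w\,d^3q\le\frac83(16mT+72T^2)\le48\,\eta MT~.\label{moment}
\end{equation}

Similarly, under $J$ the density of $\tau$ is $\tau^2e^{-\beta\tau}$ times the nonincreasing function $pE/\tau^2$. Thus $\av{\tau^2}\le12T^2$ and $\av{e^{8\tau/M}}\le(1-8T/M)^{-3}$.

We now take the components of $\bp$ as trial functions. The bound on the conditional mean of $q^2$ implies $\int_0^{2k}q^3G\epsilon^2dq\le3\int_0^{2k}q^3G(\epsilon^2-q^2/4)dq$. Equation (\ref{upper}) then gives $\sum_i\cE(p_i)\le3D\av{(1+z)(1+3z)}$. Moreover, $(1+z)(1+3z)\le(1+z)^4\le e^{8\tau/M}$ and $\av{p^2}\ge M\av{pv}=3MT$. Hence $\lambda\le\sum_i\cE(p_i)/\av{p^2}\le(1-8T/M)^{-3}\Gamma$, which is the upper bound in Eq.~(\ref{main}).

\section{Derivation of the lower bound}

We combine a Lyapunov estimate at high momentum with a local Poincar\'e inequality, following the general strategy of Ref.~\cite{Bakry}. Jumps are compared with gradients by smoothing, an idea that goes back to Refs.~\cite{BBM,Ponce}. To retain the exact leading constant, we build the smoothing kernel from the collision rate and center each jump at its midpoint.

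Put $v_0=\Theta^{-1/2}$ and $p_0=Mv_0$, and note that $v_0^2\le0.3$. Define
\begin{equation}
w_*(q)=w(q)\,e^{-\beta q^2/8M}\ \ (q\le0.1p_0)~,\qquad w_*(q)=0\ \ (q>0.1p_0)~.
\end{equation}
Let $6D_*=\int q^2w_*d^3q$ and $\Gamma_*=D_*/MT$. We have $w_*/w\ge1-\beta q^2/8M-100q^2/p_0^2$ and $\Theta T/M\le5\eta/6$. Equation (\ref{moment}) therefore gives
\begin{equation}
\Gamma_*\ge(1-6\eta-4000\eta^2)\,\Gamma~.\label{Gstar}
\end{equation}
Below, $h$ is any real function with $\av{h^2}<\infty$. A subscript on $\av\cdot$ restricts the integral to a region, without renormalizing $J$. The regions are ``in'' ($p\le0.6p_0$), ``out'' ($p>0.6p_0$), and the ball $\Omega$ ($p\le0.65p_0$).

\subsection{Fast nuclei}

For any $s>0$ we have $(h'-h)^2\ge(1-s)h^2+(1-1/s)h'^2$. We take $s=e^{\beta\omega/2}$, insert Eq.~(\ref{lower}) in $\cE$, and use the symmetry between $\bp$ and $\bp'$. This gives
\begin{equation}
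\cE(h)\ge\av{h^2U}~,\qquad U(\bp)=\int w_*\,\chi(u)\Big[-\frac{\beta\omega}2+\psi\Big(\frac{\beta\omega}2\Big)\Big]d^3q~,
\end{equation}
where $\psi(y)=e^{-y}-1+y\ge0$.

At fixed $p$ and $q$, a uniform direction of $\bq$ gives $\omega$ the density $(E+\omega)/2pq$ on $[\omega_-,\omega_+]$, where $\omega_\pm=E(|p\pm q|)-E(p)$. Convexity gives $\omega_++\omega_-\ge0$. Thus each positive $\omega$ is at least as likely as $-\omega$, and the mean of $(1-\chi)\omega$ is nonnegative. The mean of $\chi\omega$ is therefore at most that of $\omega$, which is at most $q^2/2M$. The first term of $U$ is consequently at least $-\frac32\Gamma_*$ for every $\bp$.

Now let $p>0.6p_0$. Since $q\le0.1p_0$, we have $-\omega_-\ge q(p-q/2)/E\ge11qv/12$. On the interval $|\omega|\le11qv/12$ the density is at least $(1-qv/E)/2qv\ge0.97/2qv$, because $v/E\le1/2M$. Using $\psi(y)+\psi(-y)\ge y^2$, the second term of $U$ is at least
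\begin{equation}
0.97\times\tfrac34\,\beta M\Gamma_*\,I(v)~,\qquad I(v)=\frac1v\int_0^{11v/12}u^2\chi(u)\,du~.
\end{equation}
Put $y=11v/12v_0$. In this region $y^2\ge0.55^2/(1+0.36v_0^2)>0.27$. If $y\ge1$, then $I\ge2v_0^3/15$ because $v<1$. If $y<1$, then $I=\frac{11}{12}v_0^2(y^2/3-y^4/5)\ge0.069v_0^2$. In both cases $I\ge v_0^3/8$, and the second term is at least $\Gamma_*/11\xi$. Therefore,
\begin{equation}
\av{h^2}_{\rm out}\le11\xi\,\cE(h)/\Gamma_*+16.5\,\xi\av{h^2}~.\label{out}
\end{equation}

\subsection{Slow nuclei}

Define a smoothing kernel and a smoothed function by
\begin{equation}
\rho(q)=\frac1{2D_*}\int_q^\infty s\,w_*(s)\,ds~,\qquad\tilde h(\bp)=\int\rho(q)\,h(\bp+\bq/2)\,d^3q~.
\end{equation}
The kernel is Lipschitz and has compact support, so $\tilde h$ is continuously differentiable. Exchanging the order of integration gives
\begin{equation}
\int\rho\,d^3q=1~,\qquad\int q^2\rho\,d^3q=\frac35\,\frac1{6D_*}\int q^4w_*\,d^3q\le28.8\,\eta MT~.\label{rhomom}
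\end{equation}
Here we used Eq.~(\ref{moment}) and the fact that $w_*/w$ is nonincreasing.

Since $\nabla\rho=-\bq w_*/2D_*$,
\begin{equation}
\nabla\tilde h(\bp)=\frac1{2D_*}\int\bq\,w_*\,\Delta h\,d^3q~,\qquad\Delta h=h(\bp+\bq/2)-h(\bp-\bq/2)~.
\end{equation}
For every unit vector $\mathbf n$ we have $\int(\mathbf n\cdot\bq)^2w_*d^3q=2D_*$. The Cauchy-Schwarz inequality thus gives $|\nabla\tilde h|^2\le\int w_*(\Delta h)^2d^3q/2D_*$. By Eqs.~(\ref{lower}) and (\ref{mid}), the value of $JW$ for a jump with midpoint $\bp\in\Omega$ is at least $J(\bp)a(p)w_*(q)$, where $a=1-p^2/p_0^2$. Hence,
\begin{equation}
\av{a|\nabla\tilde h|^2}_\Omega\le\cE(h)/D_*~.\label{grad}
\end{equation}

We next bound what is lost in smoothing. A variance is at most the mean square deviation from any fixed value, so
\begin{equation}
\int\rho(q)\,h(\bp+\bq/2)^2d^3q\le\tilde h(\bp)^2+\int8\rho(2r)\,[h(\bp+\br)-h(\bp)]^2d^3r~.\label{var}
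\end{equation}
We integrate this over $\Omega$ with weight $J$. On the left, a point $\mathbf x$ of the inner region receives the weight $\int\rho(q)J(\mathbf x-\bq/2)d^3q$. By Jensen's inequality and Eqs.~(\ref{mid}) and (\ref{rhomom}), this weight is at least $(1-3.6\eta)J(\mathbf x)$.

On the right, both $\bp$ and $\bp+\br$ have magnitude at most $0.7p_0$. Thus $u\le0.7v_0$, and Eq.~(\ref{lower}) gives $W(\bp,\bp+\br)\ge\frac12w(r)e^{-0.35\beta v_0r}$. Put $x=\beta(\sqrt{m^2+r^2}-m)$, so that $r^2=2mTx+T^2x^2$. The definition of $\Theta$ gives $(\beta v_0r)^2\le\max(4x,0.3x^2)$, and hence $0.35\beta v_0r\le x/4+0.49$.

To bound $\rho(2r)$ we use
\begin{equation}
\int_{2r}^\infty G(s^2)\,ds\le\int_{2r}^\infty\frac s{2r}G(s^2)\,ds=\frac1{4r(4r^2+\kappa^2)}\le\frac{r^2+4\kappa^2}{16r}\,G(r^2)~.
\end{equation}
The difference $\epsilon_{2r}-\epsilon_r$ decreases with $m_b$, and for $m_b=m$ it is at least $Tx/2$ by convexity. Also $\epsilon_{2r}\le2\epsilon_r$. Equation (\ref{Sb}) then gives $S_b(2r)\le4e^{-x/2}S_b(r)$. Since $S_b$ is decreasing, we obtain $8\rho(2r)\le w(r)(r^2+4\kappa^2)e^{-x/2}/D_*$. Therefore,
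\begin{equation}
\frac{8\rho(2r)}{W(\bp,\bp+\br)}\le\frac{2e^{0.49}}{D_*}\Big(2mTx+T^2x^2+\frac49T^2\Big)e^{-x/4}\le\frac{10\,T(m+4T)}{D_*}=\frac{10\eta}{\Gamma_*}~,
\end{equation}
where we used $xe^{-x/4}\le4/e$ and $x^2e^{-x/4}\le64/e^2$. Equation (\ref{var}) now yields
\begin{equation}
(1-3.6\eta)\av{h^2}_{\rm in}\le\av{\tilde h^2}_\Omega+20\eta\,\cE(h)/\Gamma_*~.
\end{equation}
Adding Eq.~(\ref{out}), we arrive at
\begin{equation}
(1-3.6\eta-16.5\xi)\av{h^2}\le\av{\tilde h^2}_\Omega+(20\eta+11\xi)\,\cE(h)/\Gamma_*~.\label{master}
\end{equation}

\subsection{A diffusion inequality in the ball}

Let $g$ be continuously differentiable, and let $g_\Omega$ be its mean over $\Omega$ with weight $J$. We show that
\begin{equation}
\av{a|\nabla g|^2}_\Omega\ge\frac{1-5\Theta T/M}{MT}\,\av{(g-g_\Omega)^2}_\Omega~.\label{ball}
\end{equation}
Both sides are diagonal in spherical harmonics, so it suffices to treat $g(p)Y_{\ell n}$. The radial weight is $j=p^2J$. In $\Omega$ we have $a\ge0.5775$ and $z=p^2/M^2\le0.127$.

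For $\ell\ge1$ we use $ag'^2\ge V(g^2)'-V^2g^2/a$ with $V=E/Mp$, and integrate by parts. The boundary term vanishes at the origin and is nonnegative at the surface. Including the angular term, which is at least $2ag^2/p^2$, the coefficient of $g^2j$ is at least
\begin{equation}
-\frac{(jV)'}j-\frac{V^2}a+\frac{2a}{p^2}=\frac1{MT}-\frac1{ME}-\frac1{p^2}\Big(\sqrt{1+z}+\frac{1+z}a-2a\Big)~.
\end{equation}
Since $a=1-\Theta z$, the two subtracted terms add up to at most $M^{-2}[\frac32+(1+\Theta)/a+2\Theta]$. This is below $5\Theta/M^2$ because $\Theta\ge10/3$.

For $\ell=0$ we use the one-dimensional variational argument associated with Chen and Wang \cite{Chen}. The function $L=\beta pv$ is increasing, with $L'=\beta v(2-v^2)$. For $s<p$, the Cauchy-Schwarz inequality gives $[g(p)-g(s)]^2\le[L(p)-L(s)]\int_s^pg'^2/L'$. Averaging over pairs $s<p$,
\begin{equation}
\int(g-g_\Omega)^2j\,dp\le\int\frac{g'(p)^2}{L'(p)}\Big[\int_0^p(L_\Omega-L)\,j\,ds\Big]dp~.
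\end{equation}
The identity $\int_0^p(3-L)j\,ds=pj$ shows that $L_\Omega\le3$, and hence that the bracket is at most $pj$. Finally,
\begin{equation}
\frac p{L'}=\frac{MT\sqrt{1+z}}{2-v^2}\le0.57MT\le aMT~.
\end{equation}
This completes the proof of Eq.~(\ref{ball}).

\subsection{Combining the estimates}

Subtract from $h$ the constant that makes $\tilde h_\Omega=0$. This leaves $\cE(h)$ unchanged, and $\av{h^2}$ is still at least the variance of $h$. Equations (\ref{grad}), (\ref{master}), and (\ref{ball}) give
\begin{equation}
\lambda\ge\frac{(1-3.6\eta-16.5\xi)\,\Gamma_*}{(1-25\eta/6)^{-1}+20\eta+11\xi}\ge(1-33.8\eta-4000\eta^2-27.5\xi)\,\Gamma~,
\end{equation}
where the last step uses Eq.~(\ref{Gstar}). All factors are positive when $\delta<1$. This proves the lower bound in Eq.~(\ref{main}).

It remains to prove Eq.~(\ref{Nash}). If $h=F/J$ with $F$ a probability density, then $\tilde h\le8\rho(0)/J_1$ in $\Omega$. The condition $\delta<1$ implies $M>136T$ and $p_0^2\ge1.2MT/\eta$, so that $\kappa<0.1p_0$. Equation (\ref{Sb}) gives $S_b(0)\le2e^{\beta\kappa/2}S_b(\kappa)$. Using $\int_0^\infty G\,dq=\pi/4\kappa^3$ and $\int_0^\kappa q^3G\,dq>0.096$,
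\begin{equation}
\rho(0)=\frac3{4\pi}\,\frac{\int qw_*\,dq}{\int q^4w_*\,dq}\le\frac3{16\kappa^3}\,\frac{2e^{1/6}e^{\beta\kappa^2/8M}}{0.096}<\frac5{\kappa^3}~.
\end{equation}
Thus $\av{\tilde h^2}_\Omega\le R^2$. Put $c=1-3.6\eta-16.5\xi$. Equation (\ref{master}) becomes $(20\eta+11\xi)\cE(h)\ge c\,\Gamma_*(N-R^2/c)$. Since $\cE\ge0$, $c\ge1-\delta$, and $c\,\Gamma_*\ge(1-\delta)\Gamma$, Eq.~(\ref{Nash}) follows.

\section{Derivation of the temperature without Pauli blocking}

We consider one background species. Its COM cross section is taken to depend on $v_r$ and $\theta$ but not on $M$, and to have a bounded integral over angles. Let $\sigma_{\rm tr}=\int(1-\cos\theta)d\sigma$. We put $\mathbf x=\bp/\sqrt M$ and let $M\to\infty$ with $\mathbf x$ in a bounded set.

In the nuclear rest frame the occupation is $f(E[\epsilon+\bv\cdot\bk]/M)=f-\beta f(1-f)\,\bv\cdot\bk+O(1/M)$. By axial symmetry, scattering through $\theta$ transfers a mean momentum $\bk(1-\cos\theta)$ and a squared momentum $2k^2(1-\cos\theta)$, with relative corrections $O(\epsilon/M)$. The isotropic part of the occupation exerts no force. The force is therefore $-A\bv+O(1/M)$, and the covariance per unit time tends to $2D_0\delta_{ij}$, where
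\begin{equation}
A=\frac\beta{3\pi^2}\int k^4\sigma_{\rm tr}\,f(1-f)\,d\epsilon~,\qquad D_0=\frac1{3\pi^2}\int k^4\sigma_{\rm tr}\,f\,d\epsilon~.
\end{equation}
The boost back to the plasma frame does not change these limits.

In the time variable $t/M$, the drift of $\mathbf x$ tends to $-A\mathbf x$ and its covariance rate tends to $2D_0\delta_{ij}$. The third absolute moment of its jumps, per unit time, is $O(M^{-1/2})$. All three statements hold uniformly on bounded sets. These are the hypotheses of the diffusion limit theorem for Markov chains \cite{Stroock}, which gives convergence in law to the Ornstein-Uhlenbeck process with these coefficients. Its stationary distribution is Gaussian with variance $D_0/A$ per component, which is Eq.~(\ref{Teff}). The total collision rate tends to a constant, so counting collisions instead of time leads to the same temperature.

\begin{thebibliography}{99}
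\bibitem{Cercignani} C. Cercignani and G. M. Kremer, \textit{The Relativistic Boltzmann Equation: Theory and Applications} (Birkh\"auser, Basel, 2002).
\bibitem{Kedia} A. Kedia, N. Sasankan, G. J. Mathews, and M. Kusakabe, Phys. Rev. E 103, 032101 (2021), arXiv:2004.13186.
\bibitem{Sasankan} N. Sasankan, A. Kedia, M. Kusakabe, and G. J. Mathews, Phys. Rev. D 101, 123532 (2020).
\bibitem{Kusakabe} M. Kusakabe, A. Kedia, G. J. Mathews, and N. Sasankan, arXiv:2111.02704.
\bibitem{Rajagopal} K. Rajagopal, B. Scheihing-Hitschfeld, and U. A. Wiedemann, arXiv:2606.02693.
\bibitem{DuPlessis} J. F. Du Plessis and B. Scheihing-Hitschfeld, arXiv:2610.03863.
\bibitem{Baranger} C. Baranger and C. Mouhot, Rev. Mat. Iberoam. 21, 819 (2005).
\bibitem{LMT} B. Lods, C. Mouhot, and G. Toscani, Kinet. Relat. Models 1, 223 (2008).
\bibitem{BCL} M. Bisi, J. A. Ca\~nizo, and B. Lods, arXiv:1405.0366.
\bibitem{CEL} J. A. Ca\~nizo, A. Einav, and B. Lods, arXiv:1705.01309.
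\bibitem{Dudynski} M. Dudy\'nski and M. L. Ekiel-Je\.zewska, Commun. Math. Phys. 115, 607 (1988).
\bibitem{Angst} J. Angst, J. Math. Phys. 52, 113703 (2011).
\bibitem{Felix} J. A. Alc\'antara F\'elix and S. Calogero, arXiv:1107.5140.
\bibitem{McDermott} S. D. McDermott and M. S. Turner, arXiv:1811.04932.
\bibitem{Reno} M. H. Reno and D. Seckel, Phys. Rev. D 37, 3441 (1988).
\bibitem{Kawasaki} M. Kawasaki, K. Kohri, and T. Moroi, Phys. Rev. D 71, 083502 (2005).
\bibitem{Lewis} P. A. W. Lewis and G. S. Shedler, Naval Res. Logist. Q. 26, 403 (1979).
\bibitem{Peano} F. Peano et al., arXiv:0902.1762.
\bibitem{Zenitani} S. Zenitani, Phys. Plasmas 22, 042116 (2015).
\bibitem{Lugli} P. Lugli and D. K. Ferry, IEEE Trans. Electron Devices 32, 2431 (1985).
\bibitem{Svetitsky} B. Svetitsky, Phys. Rev. D 37, 2484 (1988).
\bibitem{Moore} G. D. Moore and D. Teaney, Phys. Rev. C 71, 064904 (2005).
\bibitem{Bakry} D. Bakry, F. Barthe, P. Cattiaux, and A. Guillin, Electron. Commun. Probab. 13, 60 (2008).
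\bibitem{BBM} J. Bourgain, H. Brezis, and P. Mironescu, in \textit{Optimal Control and Partial Differential Equations} (IOS Press, Amsterdam, 2001), p. 439.
\bibitem{Ponce} A. C. Ponce, J. Eur. Math. Soc. 6, 1 (2004).
\bibitem{Chen} M.-F. Chen and F.-Y. Wang, Trans. Am. Math. Soc. 349, 1239 (1997).
\bibitem{Stroock} D. W. Stroock and S. R. S. Varadhan, \textit{Multidimensional Diffusion Processes} (Springer, Berlin, 1979), Sec. 11.2; S. N. Ethier and T. G. Kurtz, \textit{Markov Processes} (Wiley, New York, 1986), Sec. 7.4.
\end{thebibliography}
\end{document}
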